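# Two periods identify the quantile-based nonadditive fixed effects model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu (2024) estimates the coefficient function in $Y_{it}=X_{it}'\beta(U_i)+V_{it}$ from panels whose length tends to infinity. I show that two periods identify it when, given the regressors, the errors are independent of the rank and are exchangeable or symmetric. If the errors are only stationary, three periods suffice and two do not. The error law is otherwise free: it may be serially dependent, contain a permanent component, and vary with the whole regressor path. The result extends to nonparametric, time-varying structural functions that increase in the rank, and it uses no instruments, stayers or completeness condition. It requires latent outcomes bounded on one side, overlap in ranks, and a mild shape condition. For analytic models I give a necessary and sufficient condition. I also construct an estimator that is uniformly consistent with $T$ fixed.

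## 1 Introduction

A structural quantile model indexes causal effects by an unobserved rank. Liu (2024) takes this rank to be a permanent trait and studies

$$Y_{it}=X_{it}'\beta(U_i)+V_{it},\qquad U_i\sim\mathrm{Unif}(0,1),\tag{1}$$

where $U_i$ may be related to the regressors. Liu's estimator runs one time series regression per individual and sorts the fitted values. Its theory recovers the exact order of all $n$ ranks. When the individual regressions converge at the usual rate, the stated sufficient condition requires $T$ to grow faster than $n^6$.

Most microeconomic panels have a few periods and serially dependent errors. Individual ranks cannot be learned from such data, and a persistent error looks much like a fixed effect. This paper asks whether $\beta(\cdot)$ can be learned anyway. I work with the larger model

$$Y_{it}=m_t(X_{it},U_i)+V_{it}\tag{2}$$

and make three contributions.

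First, and mainly, Theorem 1 identifies $m_t$ and the law of the rank given the regressors. It uses two periods under exchangeable or symmetric errors, and three under stationary errors. These numbers do not grow with the number of regressors.

Second, I describe the limits of identification. For analytic models with exchangeable errors, the only obstruction is an effect that is periodic in the level of the latent outcome (Theorem 4). Counterexamples show that the period counts are sharp and that several key assumptions cannot be dropped (Proposition 5).

Third, I give a minimum distance estimator that is uniformly consistent with $T$ fixed (Theorem 6).

The idea is geometric. Given the regressors, the two latent outcomes have a law $\mu_1$ on a curve, because the rank is scalar. Swapping the periods gives a law $\mu_2$ on another curve and leaves exchangeable errors unchanged. Any rival model must therefore satisfy

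$$\mu_1*\tilde\mu_2=\mu_2*\tilde\mu_1,\tag{3}$$

in which no error law appears. For general measures, (3) has many solutions. I prove that for regular curves its only solutions are translates.

**Literature.** The closest paper is Evdokimov (2010), which identifies model (2) from two periods. That argument uses stayers, meaning units with $X_{i1}=X_{i2}$, and errors that are conditionally independent over time. Given the regressors, (2) is also a nonlinear errors-in-variables model. Schennach and Hu (2013) and Gassiat, Le Corff and Lehéricy (2022) identify such models without side information, again with mutually independent errors. Theorem 1 replaces independence over time by a symmetry. It does not nest these results, which allow asymmetric errors with different laws and latent variables unbounded on both sides.

For linear models with multidimensional heterogeneity, Arellano and Bonhomme (2012) identify coefficient distributions using more periods than coefficients and ARMA-type errors. Botosaru and Powell (2026) leave the time series properties of the errors free, but take the errors independent of the regressors. Athey and Imbens (2006) and Ishihara (2020) treat monotone models with no separate additive error. Jochmans and Weidner (2024) and Galvao, Hounyo and Lin (2026) correct quantiles of estimated effects for noise, with $T\to\infty$.

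Several ingredients are borrowed. Identity (3) is the cross-relation of blind channel identification (Xu, Liu, Tong and Kailath, 1995). Honoré (1992) exploits symmetry between two periods. Delaigle and Hall (2016) remove symmetric noise when the signal has no symmetric component. For straight lines, the exchangeable case of (3) is the setting of Heyde (1970), and its normal exception goes back to Reiersøl (1950). Like Gassiat et al. (2022), I base estimation on an identity between characteristic functions near the origin. The new step is solving (3) for curves.

**Paper structure and notation.** Section 2 treats identification, Section 3 treats estimation, and Section 4 concludes. Proofs are in the appendices. I usually drop the index $i$ and write $X=(X_1,\dots,X_T)$ for the regressor path. Primes are transposes and dots are derivatives. The characteristic function of a law $\mu$ is $\varphi_\mu$. Tildes mark the objects of a rival model.

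## 2 Model and Identification

### 2.1 Model interpretation

Let $A$ be a scalar fixed effect with distribution function $F_A$ and quantile function $Q_A$. Write

$$Y_t=S_t+V_t,\qquad S_t=g_t(X_t,A).$$

Setting $U=F_A(A)$ and $m_t(x,\tau)=g_t(x,Q_A(\tau))$ gives (2). I impose smoothness on $g_t$, so $A$ need not have a density. Model (1) is the case $A=U$ and $g_t(x,a)=x'\beta(a)$.

The error $V_t$ can be a shock or a measurement error in the latent outcome $S_t$. The function $m_t(x,\cdot)$ is the quantile structural function of the latent outcome. The difference $m_t(x,\tau)-m_t(\bar x,\tau)$ is the effect of moving an individual of rank $\tau$ from $\bar x$ to $x$. Thus $m_t$ determines the whole distribution of individual effects.

### 2.2 Formal assumptions and results

**Assumption 1 (Rank variable).** The support $\mathcal A$ of $A$ is $[0,1]$ or $[0,\infty)$. Almost surely, the law of $A$ given $X$ has no atoms and has support $\mathcal A$.

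**Assumption 2 (Monotonicity).** Each $g_t$ is measurable, and $g_t(x,\cdot)$ has a continuous, positive derivative on $\mathcal A$. If $\mathcal A$ is unbounded, so is $g_t(x,\cdot)$.

**Assumption 3 (Errors).** Given $X$, the vector $V$ has mean zero, is independent of $A$, and satisfies one of the following. The researcher knows which.

- **(E)** Exchangeability: $T=2$ and $(V_1,V_2)\overset d=(V_2,V_1)$.
- **(C)** Central symmetry: $T=2$, $V\overset d=-V$, and $\mathcal A$ is bounded.
- **(S)** Stationarity: $T=3$ and $(V_1,V_2)\overset d=(V_2,V_3)$.

If $\mathcal A$ is unbounded, the conditional characteristic function of $(V_1,V_2)$ is nonzero on a dense set.

**Assumption 4 (Connected regressors).** If measurable real functions satisfy $\phi_1(X_1)=\dots=\phi_T(X_T)$ almost surely, then this variable is almost surely constant.

Nothing links the conditional laws of $A$ or $V$ across regressor paths. Case (C) allows the error variance to change over time and covers elliptical errors.

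Assumption 4 holds when the product of the laws of $X_1$ and $X_2$ is absolutely continuous with respect to their joint law. If $g_t$ is known not to depend on $t$, the assumption is needed only for $\phi_1=\dots=\phi_T$. Time-invariant covariates can be conditioned on.

The short panel has a price relative to Liu (2024). Assumption 3 strengthens an orthogonality condition, and Assumption 1 adds overlap. Monotonicity holds at every regressor value, as in Chernozhukov and Hansen (2005), rather than at one. Boundedness already follows from the uniform continuity that Liu assumes for consistency.

The last assumption concerns shape. Give a point $(s_1,s_2)$ of the plane the coordinates $z=s_1+s_2$ (its *level*) and $y=s_2-s_1$. Take an atomless probability law with support $[0,w]$ or $[0,\infty)$, and a $C^1$ function $d$ on that interval with $d(0)=0$. An *arc measure* with *profile* $d$ is any translate of the image of this law under $z\mapsto(z,d(z))$.

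For two profiles $d_1,d_2$, a *meeting point* is a $z>0$ in both domains with $d_1(z)=d_2(z)$. The pair is *regular* if:

- **(R1)** $\dot d_1(0)\ne\dot d_2(0)$.
- **(R2)** No meeting point $z$ has both $\dot d_1(z)=\dot d_1(0)$ and $\dot d_2(z)=\dot d_2(0)$.
- **(R3)** If there is a meeting point, neither profile is linear on any interval $[0,\epsilon]$.

Given $X=x$, let $\mu_1$ be the law of $(S_1,S_2)$. Let $\mu_2$ be the law of

$$(S_2,S_1)\ \text{ in case (E)},\qquad(-S_1,-S_2)\ \text{ in case (C)},\qquad(S_2,S_3)\ \text{ in case (S)}.\tag{4}$$

Under Assumptions 1–3, both are arc measures.

**Assumption 5 (Regularity).** For almost every path $x$, the profiles of $\mu_1$ and $\mu_2$ form a regular pair.

In case (E), $d_2=-d_1$, and $d_1$ is the latent change $S_2-S_1$ measured from its value at the lowest rank. Condition (R1) says that this change is heterogeneous at the bottom. If the change never returns to its initial value, for instance because it is monotone, nothing more is needed. Otherwise it must not return with exactly its initial slope, and its graph must not begin with a straight segment.

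These requirements are generic. For any $C^2$ function $d$ with $d(0)=0$, the profile $d(z)+c_1z+c_2z^2$ meets them for almost every $(c_1,c_2)$. Indeed, (R1) and (R3) can fail only on two lines, and (R2) only on a $C^1$ curve indexed by $z$.

**Theorem 1 (Identification).** *Let Assumptions 1–5 hold. Suppose a rival model satisfies Assumptions 1–3 and generates the same law of $(X,Y)$. Then, almost surely,*

$$\tilde m_t(X_t,\tau)=m_t(X_t,\tau)\qquad\text{for all }\tau\in(0,1)\text{ and }t\le T,$$

*and the two models have the same conditional law of the rank given $X$.*

The rival need not be regular. The theorem rests on the following fact.

**Proposition 2 (Cancellation).** *Let four arc measures satisfy (3), and let the profiles of $\mu_1,\mu_2$ be a regular pair. Then $\tilde\mu_j$ is a translate of $\mu_j$ for $j=1,2$.*

Theorem 1 can be applied to any subpopulation defined by $X$ that meets its assumptions, with ranks computed in that subpopulation. With discrete regressors and no time effects, one uses the movers, since stayers violate (R1).

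If $\mathcal A$ is known to be bounded, reversing signs lets regularity be checked at the highest rank instead. With positive regressors and case (E), this covers the functions $\beta(u)=(u,u^2)'$ in Liu's simulations.

For the linear model, regularity follows from conditions on $\beta$ itself.

**Corollary 3 (Linear model).** *Consider (1) with $X_t=(1,\xi_t')'$ and $\beta=(\beta_0,b')'\in C^2[0,1]$. Let Assumptions 1–4 hold with $A=U$ in case (E), and let $(\xi_1,\xi_2)$ have a density. Suppose that $\dot b(0)\ne0$, that $\dot\beta(0)$ and $\ddot\beta(0)$ are linearly independent, and that the sets*

$$N_1=\{u>0:b(u)=b(0)\},\qquad N_2=\{u>0:\dot\beta(u)\text{ is a multiple of }\dot\beta(0)\}$$

*are countable and disjoint. Then two periods identify $\beta(\cdot)$, whatever its dimension.*

### 2.3 Analytic models

Analyticity removes the need for both overlap and regularity. Call a model *analytic* if:

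- $A$ takes values in $[0,1]$, and its law given $X$ is atomless, with any support;
- each $g_t(x,\cdot)$ is real analytic on $[0,1]$;
- Assumptions 2 and 3(E) hold, with $\mathcal A=[0,1]$.

Along a path $x$, express $g_2(x_2,a)-g_1(x_1,a)$ as a function of $g_1(x_1,a)+g_2(x_2,a)$. Call $x$ *periodic* if this function extends to a periodic real analytic function on $\mathbb R$ with derivative in $(-1,1)$. Constants count as periodic.

**Theorem 4 (Necessary and sufficient condition).** *Restrict attention to analytic models.*

*(a) Fix a path $x$. The law of $Y$ given $X=x$ determines the law of $(S_1,S_2)$ given $X=x$, for every admissible error law, if and only if $x$ is not periodic.*

*(b) If almost no path is periodic and Assumption 4 holds, then the conclusion of Theorem 1 holds.*

### 2.4 Limits of identification

One period cannot separate $S_1$ from $V_1$. For example, a uniform variable plus a suitable two-point error is again uniform. The next result lists less obvious failures.

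**Proposition 5 (Sharpness).** *With $T=2$ and case (E), the conclusion of Theorem 1 can fail after any one of these changes.*

*(a) Exchangeability is weakened to $V_1\overset d=V_2$. Hence stationarity needs three periods.*

*(b) Independence of $V$ and $A$ is weakened to exchangeability and mean zero given $(X,A)$.*

*(c) The latent outcomes may be unbounded on both sides.*

*(d) Condition (R2) is dropped.*

## 3 Estimation

### 3.1 Estimator

**Assumption 6 (Sampling and parameter space).** The pairs $(X_i,Y_i)$ are iid, $E\|V\|<\infty$, $\mathcal A=[0,1]$, and each $X_t$ lies in a compact set $\mathcal X$. There are known sets $\mathcal G$ and $\mathcal F$, both compact in the supremum norm, such that:

- $\mathcal G$ contains $g=(g_1,\dots,g_T)$, and its members are continuous on $\mathcal X\times[0,1]$ and satisfy Assumption 2;
- $\mathcal F$ contains $F_{A\mid X}$ almost surely, and its members are continuous, strictly increasing distribution functions on $[0,1]$.

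For example, $\mathcal F$ can consist of all laws with a density between $1/B$ and $B$. No continuity in $x$ is required of the conditional laws of $A$ or $V$.

For a law $P$ on $\mathbb R^T$, let $P_1$ be the law of the first two coordinates and $P_2$ the law of the rearrangement (4). Define

$$D(P,\mu)=\int_{\|s\|\le1}|\varphi_{P_1}\varphi_{\mu_2}-\varphi_{P_2}\varphi_{\mu_1}|(s)\,ds+\min\{1,\|\operatorname{mean}P-\operatorname{mean}\mu\|\}.$$

Let $\mu(x,g,F)$ be the law of $(g_t(x_t,A))_{t\le T}$ when $A\sim F$.

**Step 1.** Let $\hat P^{i}$ be the empirical law of $Y$ among the $k$ other units whose paths are nearest to $X_i$. Tied units share their weight.

**Step 2.** Choose $\hat g\in\mathcal G$ and $\hat F_1,\dots,\hat F_n\in\mathcal F$ to minimize, up to $o_p(1)$,

$$\frac1n\sum_{i=1}^nD\big(\hat P^{i},\mu(X_i,g,F_i)\big).$$

**Step 3.** Put $\bar F=n^{-1}\sum_i\hat F_i$ and $\hat m_t(x,\tau)=\hat g_t(x,\bar F^{-1}(\tau))$.

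The procedure estimates neither individual ranks nor error laws.

### 3.2 Uniform consistency

**Theorem 6 (Uniform consistency).** *Let Assumptions 1–6 hold. If $n\to\infty$, $k\to\infty$ and $k/n\to0$, with $T$ fixed, then for each $t$,*

$$\sup_{x\in\operatorname{supp}X_t}\ \sup_{\tau\in(0,1)}|\hat m_t(x,\tau)-m_t(x,\tau)|\xrightarrow{p}0.$$

In model (1), take the members of $\mathcal G$ to be linear in $x$ and constant in $t$. If the support of $X_t$ spans the regressor space, the theorem gives $\sup_\tau\|\hat\beta(\tau)-\beta(\tau)\|\to0$ in probability.

## 4 Conclusion

Heterogeneous effects indexed by a permanent rank can be recovered from two or three periods, without a model for the serial dependence of the errors. The scalar rank puts the latent outcomes on a curve, and one symmetry of the errors is enough to locate that curve.

I have not derived convergence rates or limit distributions. The problem involves deconvolution, so slow rates should be expected when the errors are very smooth. It also remains open which models with latent outcomes unbounded on both sides are identified.

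## References

Arellano, M. and S. Bonhomme (2012). Identifying distributional characteristics in random coefficients panel data models. *Review of Economic Studies* 79, 987–1020.

Athey, S. and G. Imbens (2006). Identification and inference in nonlinear difference-in-differences models. *Econometrica* 74, 431–497.

Botosaru, I. and J. Powell (2026). Correlated random coefficient distributions in linear panel models. arXiv:2605.21367.

Chernozhukov, V. and C. Hansen (2005). An IV model of quantile treatment effects. *Econometrica* 73, 245–261.

Delaigle, A. and P. Hall (2016). Methodology for non-parametric deconvolution when the error distribution is unknown. *Journal of the Royal Statistical Society B* 78, 231–252.

Evdokimov, K. (2010). Identification and estimation of a nonparametric panel data model with unobserved heterogeneity. Working paper, Princeton University.

Galvao, A., U. Hounyo and J. Lin (2026). Quantiles of heterogeneous coefficients in observed populations. arXiv:2605.01923.

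Gassiat, É., S. Le Corff and L. Lehéricy (2022). Deconvolution with unknown noise distribution is possible for multivariate signals. *Annals of Statistics* 50, 303–323.

Heyde, C. (1970). Characterization of the normal law by the symmetry of a certain conditional distribution. *Sankhyā A* 32, 115–118.

Honoré, B. (1992). Trimmed LAD and least squares estimation of truncated and censored regression models with fixed effects. *Econometrica* 60, 533–565.

Hörmander, L. (1990). *The Analysis of Linear Partial Differential Operators I*, 2nd ed. Springer.

Ishihara, T. (2020). Identification and estimation of time-varying nonseparable panel data models without stayers. *Journal of Econometrics* 215, 184–208.

Jochmans, K. and M. Weidner (2024). Inference on a distribution from noisy draws. *Econometric Theory* 40, 60–97.

Liu, X. (2024). A quantile-based nonadditive fixed effects model. arXiv preprint.

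Reiersøl, O. (1950). Identifiability of a linear relation between variables which are subject to error. *Econometrica* 18, 375–389.

Schennach, S. and Y. Hu (2013). Nonparametric identification and semiparametric estimation of classical measurement error models without side information. *Journal of the American Statistical Association* 108, 177–186.

Stone, C. (1977). Consistent nonparametric regression. *Annals of Statistics* 5, 595–620.

Xu, G., H. Liu, L. Tong and T. Kailath (1995). A least-squares approach to blind channel identification. *IEEE Transactions on Signal Processing* 43, 2982–2993.

## Appendix A. Main Proofs

I use the same letter for a measure on a graph and its projection on the $z$-axis. For a nonzero signed measure $\rho$, let $\ell(\rho)$ be the smallest level in its support.

The Titchmarsh–Lions theorem (Hörmander, 1990, Theorem 4.3.3) states that, for compactly supported distributions, the convex hull of the support of a convolution is the sum of the convex hulls of the two supports. Let $\rho,\zeta$ be nonzero finite signed measures on $\{z\ge0\}$ whose supports meet each strip $\{z\le c\}$ in a compact set. Truncating both at a level above $\ell(\rho)+\ell(\zeta)$ gives

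$$\rho*\zeta\ne0,\qquad\ell(\rho*\zeta)=\ell(\rho)+\ell(\zeta).\tag{A.1}$$

### Proof of Proposition 2

The support of each side of (3) has a unique point of lowest level, the sum of the two starting points. So (3) still holds after all four arcs are translated to start at the origin. Write $\kappa_j$ and $\tilde\kappa_j$ for their initial slopes.

**Step 1: the measures are proportional near the origin.** At a small level $z$, the supports of the two sides of (3) have sections

$$\{d_1(u)+\tilde d_2(z-u):0\le u\le z\}=\{\tilde d_1(u)+d_2(z-u):0\le u\le z\}.\tag{A.2}$$

Divide by $z$ and let $z\to0$. The limiting intervals have the same endpoints, so $\{\kappa_1,\tilde\kappa_2\}=\{\tilde\kappa_1,\kappa_2\}$. By (R1), $\tilde\kappa_j=\kappa_j$.

For small $z$, the two functions of $u$ in (A.2) are therefore strictly monotone in the same direction. Comparing their values at $u=z$ and $u=0$ gives $\tilde d_j(z)=d_j(z)$.

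The map $(u,v)\mapsto(u+v,d_1(u)+d_2(v))$ is injective for small $u+v$. Hence (3) gives $\mu_1\otimes\tilde\mu_2=\tilde\mu_1\otimes\mu_2$ on a small square. It follows that $\tilde\mu_j=c\mu_j$ near the origin, with the same $c>0$ for both $j$.

**Step 2: the first disagreement is at a meeting point.** Put $\rho_j=c\mu_j-\tilde\mu_j$. Then

$$\mu_1*\rho_2=\mu_2*\rho_1.\tag{A.3}$$

If one $\rho_j$ vanishes, so does the other by (A.1). Then $c=1$ and the proof is complete. Suppose neither vanishes. By (A.1) and Step 1, $\ell(\rho_1)=\ell(\rho_2)=:z_0>0$.

Both $\mu_j$ and $\tilde\mu_j$ reach level $z_0$. Indeed, if one ended earlier, the other would end with it, because its support is connected, and $\rho_j$ would vanish. So $d_j=\tilde d_j$ on $[0,z_0]$, and the two have a common derivative $\lambda_j$ at $z_0$.

Just above level $z_0$, the left side of (A.3) is concentrated near $(z_0,d_2(z_0))$ and the right side near $(z_0,d_1(z_0))$. If these points differed, both sides would vanish just above $z_0$, contradicting (A.1). So $z_0$ is a meeting point.

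Let $\alpha_j$ and $\tilde\alpha_j$ be the parts of $c\mu_j$ and $\tilde\mu_j$ at levels $z\ge z_0$, translated by $-(z_0,d_1(z_0))$. They lie on $C^1$ graphs $e_j,\tilde e_j$ that leave the origin with slope $\lambda_j$. For each $j$, at most one of the two measures is zero. In that case I assign it the graph of the other. Now

$$\mu_1*(\alpha_2-\tilde\alpha_2)=\mu_2*(\alpha_1-\tilde\alpha_1),\qquad\ell(\alpha_j-\tilde\alpha_j)=0.\tag{A.4}$$

**Step 3: one side vanishes on a wedge.** Let $I_1$ be the closed interval with endpoints $\kappa_1,\lambda_2$, and $I_2$ the one with endpoints $\kappa_2,\lambda_1$. At small positive levels, the left side of (A.4) is carried by points with $y/z$ arbitrarily close to $I_1$. The same is true of the right side and $I_2$.

By (R1) and (R2), $I_1\ne I_2$. So one interval has an endpoint $\omega$ outside the other. By the symmetry of the indices, let that interval be $I_1$. Abbreviate

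$$(\mu,d,\kappa)=(\mu_1,d_1,\kappa_1),\qquad(\alpha,\tilde\alpha,e,\tilde e,\lambda)=(\alpha_2,\tilde\alpha_2,e_2,\tilde e_2,\lambda_2).$$

Then $\omega\in\{\kappa,\lambda\}$, and for some $\epsilon,\eta>0$,

$$\mu*\alpha=\mu*\tilde\alpha\quad\text{on }W=\{0<z<\epsilon,\ |y/z-\omega|<\eta\}.\tag{A.5}$$

It remains to show that $\alpha=\tilde\alpha$ near the origin, which contradicts (A.4).

If $\kappa=\lambda$, both convolutions are carried by $W$ at small levels, and (A.1) gives the claim. Otherwise, after reflecting $y$ if necessary, assume $\lambda>\kappa$. Put $R=2/(\lambda-\kappa)$ and $\delta=\tilde e-e$, so that $\delta(0)=\dot\delta(0)=0$. Shrink $\epsilon$ so that, for $u,v\in[0,2\epsilon]$,

$$\dot e(v)-\dot d(u)\ge1/R,\qquad|\dot\delta(v)|\le1/(2R).\tag{A.6}$$

Replace $d$ and $e$ outside $[0,2\epsilon]$ by their linear $C^1$ continuations. This changes nothing in $W$. By (A.6),

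$$\Phi(u,v)=(u+v,\ d(u)+e(v))$$

is a homeomorphism of the plane.

**Step 4: the case $\omega=\lambda$.** Suppose $\alpha$ and $\tilde\alpha$ are both nonzero. By (A.6), at a small level $z$ the largest values of $y$ in the supports of $\mu*\alpha$ and $\mu*\tilde\alpha$ are $e(z)$ and $\tilde e(z)$. Both points lie in $W$, so (A.5) gives $e=\tilde e$ near zero. If one measure is zero, this holds by convention.

After shrinking $\epsilon$, (A.5) says that $\mu\otimes(\alpha-\tilde\alpha)$ vanishes on $\Phi^{-1}(W)$. This open set contains $(0,v)$ for all small $v>0$, and $\mu$ charges every neighborhood of zero. So $\alpha=\tilde\alpha$ near each such $v$. Neither measure has an atom at zero, and the claim follows.

**Step 5: the case $\omega=\kappa$.** Here I use the bending of $d$ to build a test function that detects any gap between $e$ and $\tilde e$.

For $v\in[0,\epsilon]$ and any $u$, define $\theta=\theta(u,v)$ by

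$$\Phi(u-\theta,v+\theta)=(u+v,\ d(u)+\tilde e(v)).$$

By the mean value theorem, $\theta=r(u,v)\delta(v)$, where

$$r(u,v)=\frac1{\dot e(v+s\theta)-\dot d(u-s\theta)}\in(0,R]$$

for some $s\in[0,1]$. Together with (A.6), this gives

$$|\theta|\le R|\delta(v)|\le v/2.\tag{A.7}$$

It also shows that $\delta$ changes by at most $|\delta(v)|/2$ between $v$ and $v+\theta$. So $\delta$ keeps its sign there.

By (R3), there are $u_1,u_2\in(0,\epsilon)$ with $\Phi(u_k,0)\in W$ and $\dot d(u_1)>\dot d(u_2)$. Put $r_k=1/(\lambda-\dot d(u_k))$ and $c_0=(r_1-r_2)/2>0$. Choose $\gamma>0$ so that, whenever $|u-u_k|\le2\gamma$ and $0\le v\le2\gamma$,

$$\Phi(u,v)\in W,\qquad|r(u,v)-r_k|\le c_0/2.\tag{A.8}$$

Choose Lipschitz functions $\chi_k\ge0$ supported in $[u_k-\gamma,u_k+\gamma]$ with $\int\chi_k\,d\mu=1$. Let $C$ be $R$ times the larger Lipschitz constant. Fix $t\in(0,\gamma]$ with $2Ct/c_0\le1/2$ and $Ct/R\le1/2$. Define

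$$h(v)=-\int_v^t\operatorname{sgn}\delta(s)\,ds\quad\text{for }0\le v\le t,\qquad h(v)=0\quad\text{otherwise},$$

and define $\Psi$ by

$$\Psi(\Phi(u,v))=\{\chi_1(u)-\chi_2(u)\}h(v).$$

This bounded function vanishes outside $W$. Its integral against $\mu*\alpha$ is $\int(\chi_1-\chi_2)\,d\mu\int h\,d\alpha=0$. By (A.5),

$$\int_0^\epsilon H\,d\tilde\alpha=0,\qquad H(v)=\int(\chi_1-\chi_2)(u-\theta)\,h(v+\theta)\,d\mu(u).\tag{A.9}$$

I next show that $H\ge0$. If $\delta(v)=0$ or $v\ge2t$, then $H(v)=0$ by (A.7). Fix $v<2t$ with $\delta(v)\ne0$, and put $M_k=\int\chi_k(u-\theta)\,d\mu(u)$. Then

$$|M_k-1|\le C|\delta(v)|\le Ct/R\le1/2.$$

Let $Z_k=v+\theta(u,v)$, with $u$ drawn from the probability law $\chi_k(u-\theta)\,d\mu(u)/M_k$, independently for $k=1,2$. Thus

$$H(v)=E[M_1h(Z_1)-M_2h(Z_2)].$$

By (A.7) and (A.8), $(Z_1-Z_2)/\delta(v)\ge c_0$. On the segment joining $Z_1$ and $Z_2$, the sign of $\delta$ is that of $\delta(v)$. Hence $L:=h(Z_1)-h(Z_2)$ is the length of the part of this segment lying below $t$. There are two possibilities.

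- If both $Z_k\le t$, then $L\ge c_0|\delta(v)|$ and $|h(Z_1)|+|h(Z_2)|\le2t$.
- Otherwise one $h(Z_k)$ is zero, and $|h(Z_1)|+|h(Z_2)|=L$.

In either case the choice of $t$ gives

$$M_1h(Z_1)-M_2h(Z_2)\ \ge\ L-C|\delta(v)|\{|h(Z_1)|+|h(Z_2)|\}\ \ge\ L/2.$$

So $H\ge0$. If moreover $v<2t/3$, the first possibility always holds, and $H(v)\ge c_0|\delta(v)|/2$. By (A.9), $\delta=0$ holds $\tilde\alpha$-almost everywhere on $[0,2t/3)$.

Finally, let $B\subset[0,t/3)$ be a Borel set. Test (A.5) against the function equal to $\chi_1(u)1_B(v)$ at $\Phi(u,v)$. The left side gives $\alpha(B)$. On the right, only $v<2t/3$ contributes, by (A.7), and there $\theta=0$ almost everywhere. So the right side gives $\tilde\alpha(B)$. Thus $\alpha=\tilde\alpha$ near the origin, the required contradiction. ∎

### Proof of Theorem 1

**Step 1: one path at a time.** Fix a regular path at which the two conditional laws of $Y$ agree. Let $\nu$ and $\tilde\nu$ be the conditional laws of the first two errors in the two models. Assumption 3 gives $\mu_j*\nu=\tilde\mu_j*\tilde\nu$ for $j=1,2$. Hence

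$$\Delta=\varphi_{\mu_1}\varphi_{\tilde\mu_2}-\varphi_{\mu_2}\varphi_{\tilde\mu_1}$$

satisfies $\Delta\varphi_\nu=\Delta\varphi_{\tilde\nu}=0$.

If both fixed effects are bounded, $\Delta$ is real analytic and vanishes near the origin, so $\Delta=0$. Otherwise $\Delta$ is continuous and vanishes on a dense set, with the same conclusion. So (3) holds.

By Proposition 2, $\tilde\mu_j$ is $\mu_j$ translated by a vector $a_j$. Then $\varphi_\nu(s)=e^{is'a_j}\varphi_{\tilde\nu}(s)$ near the origin. Both errors have mean zero, so differentiating gives $a_j=0$.

**Step 2: linking the paths.** Since $\mu_j$ and $\tilde\mu_j$ have the same support, the maps

$$h_{t,x_t}=\tilde g_t(x_t,\cdot)^{-1}\circ g_t(x_t,\cdot)$$

are increasing homeomorphisms from $\mathcal A$ to $\tilde{\mathcal A}$, and $h_{1,X_1}=\dots=h_{T,X_T}$ almost surely. Apply Assumption 4 at each rational argument. The maps then equal one nonrandom $h$, so

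$$\tilde g_t(X_t,h(a))=g_t(X_t,a)\quad\text{for all }a,\text{ almost surely}.$$

Since $\mu_1=\tilde\mu_1$, the variables $h(A)$ and $\tilde A$ have the same law given $X$. Therefore $Q_{\tilde A}=h\circ Q_A$ and $F_{\tilde A}\circ h=F_A$. Both conclusions follow. ∎

### Proof of Theorem 4

**(a)** Let $\sigma$ denote the reflection $y\mapsto-y$, and write $\mu=\mu_1$.

Suppose $x$ is periodic with period $p$. Let the error move the level by $\pm p$ with equal probabilities, leaving $y$ unchanged. Then $Y$ lies on the extended graph. So its law is itself the latent law of an analytic model with no error, and it differs from $\mu$.

Conversely, suppose $x$ is not periodic. As in Theorem 1, a rival satisfies $\mu*\tilde\mu^\sigma=\mu^\sigma*\tilde\mu$. Comparing points of lowest level shows that the supports of $\mu$ and $\tilde\mu$ start at the same value of $y$. Translate both to start at the origin, which preserves the identity.

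The measures now lie on analytic graphs $d$ and $\tilde d$. As $d$ is not constant, it is strictly monotone just to the right of zero. Reflecting if necessary, take it to be increasing.

*Claim.* Let $\zeta$ be an atomless positive measure on an analytic graph $e$, with support starting at the origin. If $\mu*\zeta^\sigma=\mu^\sigma*\zeta$ at small levels, then near zero $e=d$ and $\zeta$ is proportional to $\mu$.

If $e\le0$ just to the right of zero, the two sides are carried by $\{y>0\}$ and $\{y<0\}$, which is impossible. So $e$ is strictly increasing there.

The right side is then carried by $\{y\le e(z)\}$, while the support of the left side contains that of $\mu$. Hence $d\le e$ on the support of $\mu$ near zero. In the same way, $e\le d$ on the support of $\zeta$. Both supports accumulate at zero, so the analytic function $d-e$ vanishes.

Since $(u,v)\mapsto(u+v,d(u)-d(v))$ is injective for small $u,v\ge0$, we get $\mu\otimes\zeta=\zeta\otimes\mu$ there. This proves the claim.

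Apply the claim to $\tilde\mu$. The graphs $d$ and $\tilde d$ are parts of one analytic graph, which I again call $d$. For some $c>0$, the measure $\rho=\tilde\mu-c\mu$ vanishes near zero and satisfies $\mu*\rho^\sigma=\mu^\sigma*\rho$.

Suppose $\rho\ne0$. Shift its level down by $z_0=\ell(\rho)>0$, so that it lies on the graph of $e(v)=d(z_0+v)$. If $e(0)\ne0$, or if $e$ decreases from zero, the two convolutions lie in opposite open half-planes at small levels. Both then vanish there, contradicting (A.1).

So $e$ increases from zero, and $(u,v)\mapsto(u+v,d(u)-e(v))$ is injective for small $u,v\ge0$. Taking total variations gives $\mu*|\rho|^\sigma=\mu^\sigma*|\rho|$ at small levels. By the claim, $d(z_0+v)=d(v)$ for small $v$. The periodic continuation of $d|_{[0,z_0]}$ is therefore analytic, extends $d$, and has derivative in $(-1,1)$. This contradicts the hypothesis.

Hence $\rho=0$. The zero means remove the translation as before.

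**(b)** Let $G_t=\{(a,\tilde a)\in[0,1]^2:g_t(X_t,a)=\tilde g_t(X_t,\tilde a)\}$. By (a) and atomlessness, $G_1\cap G_2$ is almost surely infinite.

Each $G_t$ is the graph of an increasing analytic function that runs from the left or bottom side of the square to the right or top side. The two functions agree on their common domain, so neither graph can continue past an endpoint of the other. Thus $G_1=G_2$.

Apply Assumption 4 to the distances from $G_t$ to rational points. The common graph is that of a nonrandom function $h$, whose domain contains $A$ almost surely. Finish as in Step 2 of Theorem 1. ∎

### Proof of Theorem 6

Let $P^x$ be the law of $Y$ given $X=x$. The criterion depends on $P$ only through

$$\psi(P)=(\varphi_{P_1},\varphi_{P_2},\operatorname{mean}P),$$

viewed in the separable space $L^1(\|s\|\le1)^2\times\mathbb R^T$. It is bounded and continuous in $(\psi,x,g,F)$, and uniformly Lipschitz in $\psi$ and $g$.

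Stone (1977) proves that nearest neighbor regression is $L^1$-consistent for every integrable response and every regressor law when $k\to\infty$ and $k/n\to0$. With dominated convergence in $s$, this gives $E\|\psi(\hat P^i)-\psi(P^{X_i})\|\to0$.

Replacing $\hat P^i$ by $P^{X_i}$ therefore changes the sample criterion by $o_p(1)$, uniformly in the parameters. The new criterion is zero at the truth. Hence

$$\frac1n\sum_iD\big(P^{X_i},\mu(X_i,\hat g,\hat F_i)\big)\xrightarrow{p}0.\tag{A.10}$$

Any subsequence has a further one along which (A.10) holds almost surely. The empirical law of $(X_i,\psi(P^{X_i}))$ also converges weakly almost surely. Fix an outcome with both properties.

By compactness, it suffices to consider subsequences along which $\hat g\to\tilde g\in\mathcal G$ and the empirical law of $(X_i,\psi(P^{X_i}),\hat F_i)$ converges weakly to some $\pi$. By (A.10), $D(P^x,\mu(x,\tilde g,F))=0$ for $\pi$-almost every $(x,F)$.

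As in Step 1 of Theorem 1, the first term of $D$ then gives (3). Proposition 2 and the second term give $\tilde\mu_j=\mu_j$. Step 2 of that proof yields a homeomorphism $h$ with

$$\tilde g_t(x_t,h(a))=g_t(x_t,a),\qquad F=F_{A\mid X=x}\circ h^{-1}\qquad\pi\text{-almost surely}.$$

By continuity, the first identity holds on the whole support of $X_t$. The second gives $\bar F\to F_A\circ h^{-1}$ pointwise. This limit is continuous and strictly increasing on $[0,1]$, so $\bar F^{-1}\to h\circ Q_A$ uniformly. Hence $\hat m_t\to m_t$ uniformly. ∎

## Appendix B. Additional proofs

### Proof of Corollary 3

Put $w=\xi_2-\xi_1$, $s=X_1+X_2$ and $c(u)=b(u)-b(0)$. The slope of the profile at rank $u$ is $w'\dot b(u)/s'\dot\beta(u)$. Since $\dot b(0)\ne0$, (R1) holds almost surely.

The determinant

$$X_1'\dot\beta(0)\,X_2'\ddot\beta(0)-X_1'\ddot\beta(0)\,X_2'\dot\beta(0)$$

is a nonzero polynomial in $(\xi_1,\xi_2)$. So the initial curvature is almost surely nonzero, which gives (R3).

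Meeting points correspond to ranks $u>0$ with $w'c(u)=0$. Where $c_k(u)\ne0$, this equation reads

$$w_k=-\sum_{l\ne k}w_lc_l(u)/c_k(u).$$

By Sard's theorem, its solutions are isolated for almost every $w_k$. As $N_1$ is countable, almost every $w$ has countably many meeting points. For almost every $w$, none of them lies in $N_2$, because $N_2$ is countable and $c\ne0$ there.

At each such meeting point, failure of (R2) means

$$s'\big[\{w'\dot b(u)\}\dot\beta(0)-\{w'\dot b(0)\}\dot\beta(u)\big]=0.$$

The bracket is a nonzero vector. So, given $w$, this holds only for a null set of values of $\xi_1+\xi_2$. Fubini's theorem gives (R2) almost surely.

Theorem 1 now identifies $X_1'\beta(\cdot)$ almost surely. Since $\xi_1$ has a density, it identifies $\beta(\cdot)$. ∎

### Proof of Proposition 5

Each example has a single regressor path. Each is a case of (1) with a regressor equal to zero in period 1 and one in period 2. Compact supports can be rescaled to $[0,1]$.

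**(a)** Let $S=(U,2U)$, which is regular. Let $\tilde S$ be the comonotone pair with marginal densities $f$ on $[0,1]$ and $f/2$ on $[0,2]$, where $f(s)=1+\tfrac12\cos2\pi s$.

The two pairs have the same mean. In each pair, the second coordinate is distributed as the first plus an independent Bernoulli$(1/2)$ variable.

Let $S^\circ$ be a copy of $(S_2,S_1)$, with $S,\tilde S,S^\circ$ independent. Then $\tilde S+S^\circ$ and $S+S^\circ$ each have equal marginals. After centering these two errors, the identity

$$S+(\tilde S+S^\circ)=\tilde S+(S+S^\circ)$$

gives two models with different latent laws and the same observed law.

**(b)** Let $A,B$ be independent and uniform on $[-1,1]$, and put $\tilde A=A+B$. Then

$$(A,3A)+(2B,2B)=\big(\tfrac32\tilde A,\tfrac52\tilde A\big)+\tfrac12(B-A,\,A-B).$$

The model on the left satisfies Assumptions 1–5. The error on the right is exchangeable with mean zero given $\tilde A$. The effects $2A$ and $\tilde A$ have different laws.

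**(c)** Let $A$ and $\tilde A$ be standard normal. Take $S=(A,2A)$ and $V\sim N(0,10I)$. Take $\tilde S=(2\tilde A,\sqrt7\tilde A)$, with centered normal errors of common variance $7$ and covariance $2-2\sqrt7$. Both effects are strictly increasing in the rank. Both models make $Y$ centered normal with variances $11$ and $14$ and covariance $2$.

**(d)** Let the latent level be uniform on $[0,1]$, with profile $d(z)=\tfrac1{10}\sin2\pi z$. Conditions (R1) and (R3) hold, and (R2) fails at $z=1$. Let $V=\pm(\tfrac14,\tfrac14)$ with equal probabilities.

Then $Y$ lies on the graph $y=-\tfrac1{10}\sin2\pi z$, with level uniform on $[-\tfrac12,\tfrac32]$. This is the latent law of a model with no error that satisfies Assumptions 1–3. ∎
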